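# A short proof of Shkredov's sum–product theorem for combinatorial cubes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *cube* in an abelian group is a set
$$Q=a_0+\{0,a_1\}+\dots+\{0,a_d\},\qquad a_1,\dots,a_d\neq 0 .$$
Generators may repeat and subset sums may coincide, so cubes of any height are included. Let $\mathbb F$ be $\mathbb R$ or $\mathbb F_p$. A cube in $(\mathbb F,+)$ is *additive*, and a cube in $\mathbb F^*$ is *multiplicative*.

Throughout, $N=|Q|$. Constants in $\ll$ are absolute, and $\lesssim$ also hides a fixed power of $\log N$. We may therefore assume $N\ge 8$. The energies $E^\times(Q)$ and $E^+(Q)$ count the solutions in $Q$ of $q_1q_2=q_3q_4$ and of $q_1+q_2=q_3+q_4$. We write $r_{B\pm C}(x)$ for the number of representations $x=b\pm c$ with $b\in B$, $c\in C$.

### Known results

Shkredov's main theorem [1, Theorem 1] says that additive cubes satisfy
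$$E^\times(Q)\ll N^{3-c},\qquad |QQ|\gtrsim N^{100/79},\qquad |Q/Q|\gtrsim N^{14/11}$$
in $\mathbb R$, with an unspecified $c>0$, and $|QQ|,|Q/Q|\gg\min\{N^{6/5},\sqrt{Np}\}$ in $\mathbb F_p$.

His Theorem 2 gives the same real bounds for $E^+(Q)$, $|Q+Q|$ and $|Q-Q|$ when $Q$ is multiplicative. In $\mathbb F_p$ it gives $|Q\pm Q|\gg\min\{N^{31/30},\sqrt{Np}\}$, and the energy bound when $N\le p^{13/23}$. (The introduction of [1] misprints $Q\pm Q$ as $QQ$ and $Q/Q$ there.)

The real energy bound in [1] combines the Balog–Szemerédi–Gowers theorem with an estimate coming from growth in the affine group [2]. I know of no later proof. The exponents $100/79$ and $14/11$ rest on a theorem quoted from [3], which uses the eigenvalue method. A general theorem of Stevens and Warren [4], proved with two iterative regularisation lemmas, has since raised them to $49/38$ and $13/10$.

### Results

**Theorem A.** *Let $Q$ be an additive cube.*

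* *(a) In $\mathbb R$, $E^\times(Q)\lesssim N^{3-1/8}$. In $\mathbb F_p$, $E^\times(Q)\lesssim N^{3-1/24}$ if $N\le p^{2/3}$.*
* *(b) In $\mathbb R$, $|QQ|\gtrsim N^{23/18}$ and $|Q/Q|\gtrsim N^{13/10}$.*
* *(c) In $\mathbb F_p$, $|QQ|,|Q/Q|\gg\min\{N^{6/5},\sqrt{Np}\}$.*

**Theorem B.** *Let $Q$ be a multiplicative cube. Then (a) and (b) hold with $E^+(Q)$, $Q+Q$, $Q-Q$ in place of $E^\times(Q)$, $QQ$, $Q/Q$. Moreover:*

* *(c) In $\mathbb F_p$, $|Q\pm Q|\gg\min\{N^{17/16}/\sqrt{\log N},\sqrt{Np}\}$.*

Since $13/10>23/18>14/11>100/79$, $17/16>31/30$ and $2/3>13/23$, these contain Theorems 1 and 2 of [1] in full.

### What is new

1. **Energy.** A digit-flipping lemma reduces the energy bound to the standard count of collinear triples in a grid (quadruples in $\mathbb F_p$). Neither Balog–Szemerédi–Gowers nor growth in groups is needed. One argument covers both kinds of cube and both fields. It gives explicit exponents and a wider range in $\mathbb F_p$. It also covers additive cubes in $\mathbb F_p$, for which [1] has such a bound only when the cube is proper.

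2. **Real product sets.** The proof is complete from the Szemerédi–Trotter theorem. One maximisation over a convex set removes the need for the eigenvalue method and for iterative regularisation. What remains is a Cauchy–Schwarz count due to Schoen and Shkredov [5]. The exponents in (b) beat those of [1] but not those of [4]; the gain here is in the proof.

Theorem A(c) is Elekes's argument [6], essentially as in [1].

## 2. Standard tools

We use three incidence theorems, where $I$ denotes the number of incidences. The only other input is Weil's bound for Kloosterman sums, which is used only in Theorem B(c).

* **Szemerédi–Trotter** [7, 8]. Let $P\subset\mathbb R^2$ be finite, and let $L$ be a finite family of simple curves, any two meeting at most once. Then $I\ll(|P||L|)^{2/3}+|P|+|L|$.
* **Stevens–de Zeeuw** [9, Theorem 4]. Take $m$ lines and a grid $A\times B\subset\mathbb F_p^2$ with $a=|A|\le b=|B|$. If $ab^2\le m^3$ and $am\le c_0p^2$, where $c_0>0$ is absolute, then $I\ll a^{3/4}b^{1/2}m^{3/4}+m$.
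* **Vinh** [10]. For any $m$ lines and any such grid, $I\le abm/p+\sqrt{pabm}$.

We recall their usual consequences for rich lines (compare [11, Section 2]). Let $A,B\subset\mathbb F$ have sizes $2\le a\le b$. For a non-vertical line $\ell$ put $i(\ell)=|\ell\cap(A\times B)|\le a$. For $s\ge2$, let $m_s$ be the number of such lines with $i(\ell)\ge s$.

In $\mathbb R$, with $A=B$, Szemerédi–Trotter gives $m_s\ll a^4/s^3$. In $\mathbb F_p$,
$$m_s\ll a^3b^2/s^4\qquad\text{if } s\ge 2ab/p\ \text{ or }\ ab^2\le p^2. \tag{1}$$

To check (1), we may assume $s\le a$ and $m_s>b$. Counting pairs of points gives $m_s\le2a^2b^2/s^2$, which suffices when $s^2\ll a$. This covers bounded $s$, and also all $s<2ab/p$ when $ab^2\le p^2$. For the remaining $s$, apply Stevens–de Zeeuw if $am_s\le c_0p^2$. Otherwise Vinh's bound gives $m_s^2\le16p^2a^2b^2/s^4\ll m_sa^3b^2/s^4$.

Put $k=3$ for $\mathbb R$ and $k=4$ for $\mathbb F_p$. Summing over dyadic $s$ gives the count of collinear $k$-tuples:
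$$\sum_{\ell:\ i(\ell)\ge2}i(\ell)^k\ll a^{k-1}b^2\log a. \tag{2}$$
This holds in $\mathbb R$ if $A=B$, and in $\mathbb F_p$ if $ab^2\le p^2$.

## 3. The energy bound

**Lemma 1 (digit flipping).** *Let $Q$ be a cube of size $N$ in an abelian group, let $B\subseteq Q$, and let $k\ge2$ be an integer. Then*
$$\sum_t|(B+t)\cap Q|^k\ \ge\ 2^{-k}N^{2^{1-k}}|B|^k .$$

*Proof.* Fix $(x_1,\dots,x_k)\in B^k$ and expansions $x_i=a_0+\sum_j\varepsilon_{ij}a_j$ with digits $\varepsilon_{ij}\in\{0,1\}$. Sort the indices $j$ into $2^{k-1}$ classes according to which of $\varepsilon_{2j},\dots,\varepsilon_{kj}$ equal $\varepsilon_{1j}$. For a class $J$, put $\Sigma_J=\sum_{j\in J}\{0,a_j\}$. Since $Q=a_0+\sum_J\Sigma_J$, some class has $|\Sigma_J|\ge N^{2^{1-k}}$.

Choose any subset of this class and flip its digits in all the $x_i$. The resulting elements still lie in $Q$. Say $x_1$ moves to $x_1+t$. On $J$, the digit string of each $x_i$ is equal or complementary to that of $x_1$, so $x_i$ moves to $x_i+t$ or $x_i-t$. As the subset varies, $t$ runs over a translate of $\Sigma_J$.

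Thus every tuple in $B^k$ lies in $W_t^k$ for at least $N^{2^{1-k}}$ values of $t$, where
$$W_t=\{x\in B:\ x+t\in Q\ \text{ or }\ x-t\in Q\}.$$
With $F(t)=|(B+t)\cap Q|$, we get
$$N^{2^{1-k}}|B|^k\le\sum_t|W_t|^k\le\sum_t\big(F(t)+F(-t)\big)^k\le2^k\sum_tF(t)^k.\qquad\square$$

The idea for $k=2$ is Shkredov's [1]. For pairs, the lower bound only matches the upper bound from Szemerédi–Trotter, which is why [1] needs a deeper estimate. For triples there is a power of $N$ to spare. Comparing energy with collinear triples is in the spirit of Elekes and Ruzsa [12].

**Proof of Theorem A(a).** Let $Y=Q\setminus\{0\}$ and $B_v=Y\cap vY$ for $v\in\mathbb F^*$. Then
$$\sum_v|B_v|\le N^2,\qquad E^\times(Q)\le\sum_v|B_v|^2+4N^2 .$$
The line $y=vx+t$ contains at least $|(B_v+t)\cap Q|$ points of $Q\times Q$, namely the points $(w/v,\,w+t)$ with $w\in B_v$ and $w+t\in Q$. Apply Lemma 1 to each $B_v$, and then apply (2) to $Q\times Q$:
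$$N^{2^{1-k}}\sum_v|B_v|^k\ \ll\ \sum_{v,t}|(B_v+t)\cap Q|^k\ \ll\ N^3+N^{k+1}\log N. \tag{3}$$
Here $N^3$ accounts for the summands equal to $1$, since $\sum_{v,t}|(B_v+t)\cap Q|=N\sum_v|B_v|\le N^3$. By Hölder's inequality,
$$\sum_v|B_v|^2\le\Big(\sum_v|B_v|\Big)^{\frac{k-2}{k-1}}\Big(\sum_v|B_v|^k\Big)^{\frac1{k-1}}\lesssim N^{3-\frac{2^{1-k}}{k-1}} .$$
The saving is $1/8$ for $k=3$ and $1/24$ for $k=4$. $\square$

## 4. Product and ratio sets

**Lemma 2.** *Let $Y$ be a set of $n\ge2$ elements of an abelian group $G$. Let $X\subseteq Y$ have $|X|\ge n/4$, and let $\phi:X\to Y$ be injective. Suppose that for all finite $B,C,B',C'\subseteq G$,*
$$\sum_{x\in X}r_{B+C}(x)\,r_{B'+C'}(\phi(x))\ll(|B||C||B'||C'|)^{2/3}. \tag{4}$$
*Then $|Y+Y|\gtrsim n^{23/18}$ and $|Y-Y|\gtrsim n^{13/10}$, where $\gtrsim$ hides powers of $\log n$.*

*Proof.* **Step 1: a large subset with little additive structure.** Let $\mathcal K\subseteq[0,1]^Y$ be the closed convex hull of the functions $r_{B+C}/(|B||C|)^{2/3}$ on $Y$, over all finite non-empty $B,C\subseteq G$. Choose $g\in\mathcal K$ maximising $\prod_{y\in Y}g(y)$. The maximum is positive, because $\mathcal K$ is convex and contains the indicator of each point.

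For $h\in\mathcal K$, the derivative of $\sum_y\log\big((1-\theta)g(y)+\theta h(y)\big)$ at $\theta=0$ is at most $0$. That is,
$$\sum_{y\in Y}h(y)/g(y)\le n .$$

By (4) and bilinearity, $\sum_{x\in X}g(x)g(\phi(x))\ll1$. So for at least half of the $x\in X$, one of $g(x)$ and $g(\phi(x))$ is $O(n^{-1/2})$. As $\phi$ is injective, $g\ll n^{-1/2}$ on a set $A\subseteq Y$ with $|A|\ge n/16$. Hence $\sum_{a\in A}h(a)\ll n^{1/2}$ for all $h\in\mathcal K$. In particular, for all finite $B,C$,
$$\#\{(a,b,c)\in A\times B\times C:\ a=b+c\}\ll n^{1/2}(|B||C|)^{2/3}. \tag{5}$$

**Step 2: the Schoen–Shkredov count.** In (5), take $C$ to be the $j$ most popular elements of $A-B$. This shows that the $j$-th largest value of $r_{A-B}$ is $O(n^{1/2}|B|^{2/3}j^{-1/3})$. So $\sum r_{A-B}^3\lesssim n^{3/2}|B|^2$ whenever $|B|\le n^2$.

Fix a sign, and put $S=A\pm A$ and $r=r_{A-A}$. Taking $B=A$ and then $B=S$ gives
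$$E_3:=\sum_t r(t)^3\lesssim n^{7/2},$$
$$\sum_{s,s'\in S}r(s-s')=\sum r_{A-S}^2\le\Big(n|S|\sum r_{A-S}^3\Big)^{1/2}\lesssim n^{5/4}|S|^{3/2}.$$

For $\tau>0$, let $\sigma_\tau$ be the number of pairs $(a,b)\in A^2$ with $r(a-b)\ge\tau$. For each such pair and each $c\in A$, map $(a,b,c)$ to $(a\pm c,\,b\pm c)\in S^2$. The image has at most $\tau^{-1}\sum_{s,s'}r(s-s')$ elements. Two triples have the same image only if $a-a'=b-b'=\pm(c'-c)$, so at most $E_3$ ordered pairs of triples do. By Cauchy–Schwarz, $(|A|\sigma_\tau)^2\le E_3\,\tau^{-1}\sum_{s,s'}r(s-s')$, and so
$$\tau\sigma_\tau^2\lesssim n^{11/4}|S|^{3/2}. \tag{6}$$

If $S=A-A$, take $\tau=|A|^2/(2|S|)$. Then $\sigma_\tau\ge|A|^2/2$, and (6) gives $|S|^{5/2}\gtrsim n^{13/4}$. Thus $|S|\gtrsim n^{13/10}$.

If $S=A+A$, multiply (6) by $\tau^2\sigma_\tau\le E_3\lesssim n^{7/2}$ and take cube roots. This gives $\sigma_\tau\lesssim n^{25/12}|S|^{1/2}/\tau$. By Cauchy–Schwarz,
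$$\frac{|A|^4}{|S|}\le\sum_{a,b\in A}r(a-b)=\sum_{\tau=1}^{n}\sigma_\tau\lesssim n^{25/12}|S|^{1/2}.$$
Thus $|S|\gtrsim n^{23/18}$. $\square$

The conclusion of Step 1 is a form of Shakan's decomposition theorem [13]. Such statements are proved in [13] and [4] by iteration and dyadic pigeonholing. Maximising a product over a convex set is a classical device, familiar from Nash bargaining and Lozanovskii's factorisation theorem. I have not seen it used for this purpose.

For the rest of Theorem A, put
$$u=a_d\ne0,\qquad Y=Q\setminus\{0\},\qquad X=\{x\in Y:\ x+u\in Y\}.$$
We have $Q=Q'\cup(Q'+u)$, where $Q'$ omits the last generator. Hence $|X|\ge N/2-2\ge N/4$.

**Proof of Theorem A(b).** Apply Lemma 2 in the group $\mathbb R^*$ with $\phi(x)=x+u$. To check (4), we may assume $|B|\le|C|$ and $|B'|\le|C'|$. The left side of (4) is at most the number $I$ of solutions of
$$b'c'-bc=u,\qquad (b,c,b',c')\in B\times C\times B'\times C'.$$
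These are the incidences between $P=B\times C'$ and the family $L$ of $|C||B'|$ distinct lines $b'y-cx=u$.

Any three variables determine the fourth, so $I\le|P||B'|\le|P|^2$ and $I\le|L||B|\le|L|^2$. If $|L|>|P|^2$ or $|P|>|L|^2$, this already gives $I\le(|P||L|)^{2/3}$. Otherwise Szemerédi–Trotter gives $I\ll(|P||L|)^{2/3}$. This is (4). $\square$

**Proof of Theorem A(c).** Let $Z=Y$ or $Z=Y^{-1}$, and put $S=YZ$. For $z,z'\in Z$, the line $y/z'-x/z=u$ contains the points $(wz,(w+u)z')\in S\times S$ for all $w\in X$. We thus have $\gg N^2$ distinct lines, each with at least $N/4$ points of $S\times S$. By (1), either $N/4<2|S|^2/p$ or $N^2\ll|S|^5/N^4$. So $|S|\gg\min\{\sqrt{Np},N^{6/5}\}$. $\square$

This completes the proof of the main theorem of [1].

## 5. Multiplicative cubes

Now let $Q=a_0\{1,a_1\}\cdots\{1,a_d\}\subseteq\mathbb F^*$ and $u=a_0^2a_1\cdots a_d\neq0$. Flipping all digits shows that $x\mapsto u/x$ permutes $Q$.

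**Proof of Theorem B(a).** Put $B_v=Q\cap(Q+v)$ for $v\in\mathbb F$. Then $\sum_v|B_v|=N^2$ and $\sum_v|B_v|^2=E^+(Q)$. For $t\ne0$, the line $y=t(x+v)$ contains at least $|tB_v\cap Q|$ points of $Q\times Q$, namely the points $(w-v,tw)$ with $w\in B_v$ and $tw\in Q$. So Lemma 1, applied in $\mathbb F^*$, gives (3) with $tB_v$ in place of $B_v+t$. Finish with Hölder's inequality as before. $\square$

**Proof of Theorem B(b).** Apply Lemma 2 in $(\mathbb R,+)$ with $X=Y=Q$ and $\phi(x)=u/x$. To check (4) we count solutions of $(b+c)(b'+c')=u$. The count in Theorem A(b) applies with the hyperbolas $(x+c)(y+b')=u$ in place of lines. Indeed, any three variables still determine the fourth. The right branches are translates of one strictly convex or concave graph, so any two meet at most once. The same holds for the left branches, and we apply Szemerédi–Trotter to each family. $\square$

**Proof of Theorem B(c).** Let $S=Q\pm Q$, and suppose first that $N|S|^2\le p^2$. For $t\ne0$ and $z\in Q$, the line $y=tx\pm z$ contains at least $|tQ\cap Q|$ points of $Q\times S$. Lemma 1 with $B=Q$ and $k=4$, followed by (2), gives
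$$N\cdot N^{4+1/8}\ll\sum_{z\in Q}\sum_{t\neq 0}|tQ\cap Q|^4\ll N^3+N^3|S|^2\log N .$$
Hence $|S|\gg N^{17/16}/\sqrt{\log N}$.

Now suppose $N|S|^2>p^2$. We argue as in [14]. The hyperbola $H=\{xy=u\}$ has $p-1$ points. Weil's bound [15] says that
$$\Big|\sum_{x\ne0}e^{2\pi i(\xi x+\eta u/x)/p}\Big|\le2\sqrt p\qquad\text{for }(\xi,\eta)\ne(0,0).$$
By Fourier inversion, Cauchy–Schwarz and Parseval, any $U,V\subseteq\mathbb F_p^2$ therefore satisfy
$$\#\{(\alpha,\beta)\in U\times V:\ \alpha-\beta\in H\}\le|U||V|/p+2\sqrt{p|U||V|}.$$
Take $U=S\times S$ and $V=\pm(Q\times Q)$. Each $\beta\in V$ and $q\in Q$ give such a pair, with $\alpha=\beta+(q,u/q)$. So
$$N^3\le|S|^2N^2/p+2\sqrt p\,|S|N .$$
Thus either $|S|\gg\sqrt{Np}$, or $N^2\ll\sqrt p\,|S|\le N^{1/4}|S|^{3/2}$. In the second case $|S|\gg N^{7/6}$. $\square$

**Remark.** The body of [1] contains two further cardinality bounds that are not part of its Theorems 1 and 2.

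* The first concerns digits drawn from an arbitrary finite set $\mathcal D$ with $|\mathcal D|\ge2$. Our proofs of A(b) and A(c) use only that $|Q\cap(Q-u)|\gg N$ for some $u\ne0$. They therefore apply to these sets too, with constants depending on $|\mathcal D|$.
* The second is the exponent $11/9$ for $|QQ|$ and $|Q/Q|$ when $N\le p^{36/67}$, obtained there by quoting a general sum–product theorem. We do not reprove it. Recent preprints [16, 17] extend Szemerédi–Trotter to lines in $\mathbb F_p^2$, with the extra term $|P||L|/p$. With that input, the count in A(c) gives the stronger bound $\min\{N^{5/4},\sqrt{Np}\}$. Theorems A and B do not depend on these preprints.
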